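# ON THE CRITICAL FEEDBACK NOISE LEVEL FOR THE RELIABILITY FUNCTION OF A BSC

Claude

*Autonomous unpublished manuscript*

> Block transmission over a binary symmetric channel is considered, where the outputs return to the transmitter through a second binary symmetric channel. We ask at which rates such feedback improves the error exponent. On the whole expurgation range, and somewhat beyond it, feedback with any crossover probability below $1/2$ improves the best known exponent without feedback. On the other hand, for any positive feedback noise there is an interval below the critical rate on which feedback gives nothing, and there the reliability function is found exactly. The resulting bounds on the critical noise level agree asymptotically near the critical rate, and also for a very noisy forward channel.

## § 1. Introduction and main results

One of $M=\lceil e^{Rn}\rceil$ equiprobable messages is sent in $n$ uses of ${\rm BSC}(p)$, $0<p<1/2$. Each output symbol is returned, without coding, through an independent ${\rm BSC}(p_1)$, $0\le p_1\le 1/2$. An input symbol may depend on the message and on all symbols returned so far. We write $q=1-p$ and $q_1=1-p_1$. If $P_{\rm e}$ is the least average error probability, the reliability function is
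$$F(R,p,p_1)=\limsup_{n\to\infty}\frac1n\ln\frac1{P_{\rm e}},\qquad R>0,$$
and its value at $R=0$ is the limit as $R\downarrow0$. It does not increase with $p_1$, since the transmitter can add noise itself and then fix its best realization. The reliability function without feedback is $E(R,p)=F(R,p,1/2)$.

Above the critical rate $R_{\rm crit}$ even noiseless feedback does not change the exponent [5]. For noiseless feedback at lower rates see [6, 7]. Burnashev and Yamamoto first showed that noisy feedback can help, at $R=0$ and for small $p_1$ [2]. Their main theorem in [1] treats all $R<R_{\rm crit}$. It states that the best known lower bound for $E(R,p)$ is exceeded if $p_1<p_0(R,p)$, where the function $p_0$ is at most about $0.1322$. For the Gaussian channel at zero rate they later proved that feedback with any finite noise helps [3]; see also [4].

It is natural to ask whether, for the BSC, every $p_1<1/2$ helps at every $R<R_{\rm crit}$. We show that this is so at low rates and false near $R_{\rm crit}$.

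Let $h$ be the binary entropy and $D(\cdot\|\cdot)$ the divergence, both in nats. Put $x*y=x(1-y)+y(1-x)$, and define $\delta_{GV}(R)\le1/2$ by $h(\delta_{GV}(R))=\ln2-R$. For the forward channel set
$$B=2\sqrt{pq},\quad \omega=\frac{\sqrt p}{\sqrt p+\sqrt q},\quad \delta=\frac B{1+B}=2\omega(1-\omega),\quad \eta=\frac12\ln\frac qp,\quad E_2=\ln\frac1B,$$
$$R_{\min}=\ln2-h(\delta),\qquad R_{\rm crit}=\ln2-h(\omega),\qquad R_0=\ln\frac2{1+B}.$$
The best known lower bound for $E(R,p)$ is the convex function [8]
$$E_{\rm low}(R)=\begin{cases}\delta_{GV}(R)E_2,&0\le R\le R_{\min},\\ R_0-R,&R_{\min}\le R\le R_{\rm crit}.\end{cases}$$
It is exact at zero: $E(0,p)=E_2/2$.

The feedback channel enters through
$$s=p*p_1,\qquad t=\omega*p_1=(1-\delta)s+\frac\delta2,\qquad \sqrt{\tau(1-\tau)}=\frac{\sqrt{s(1-s)}-\sqrt{pq}}{1+B},$$
where $0\le\tau\le1/2$. Introduce two new critical rates,
$$R_-(p,p_1)=R_{\min}+h(t)-(1-\delta)h(s)-\delta\ln2, \tag{1}$$
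$$R_+(p,p_1)=\min_{0\le\sigma\le p_1}R_{\rm LP}(p,\sigma),\qquad\text{where}\quad R_{\rm LP}(p,p_1)=\ln2-h(t)+h(\tau). \tag{2}$$
As $p_1$ goes from $0$ to $1/2$, the rate $R_-$ strictly decreases from $R_{\rm crit}$ to $R_{\min}$. Indeed, its derivative in $s$ is $(1-\delta)[h'(t)-h'(s)]<0$.

For $0\le r\le R_{\rm crit}$ put $\delta_r=\max\{\delta_{GV}(r),\delta\}$ and define a distribution on $\{0,1\}^2$ by
$$P_r(0,0)=(1-\delta_r)(1-s),\quad P_r(0,1)=(1-\delta_r)s,\quad P_r(1,0)=P_r(1,1)=\delta_r/2 .$$
Let
$$G(r)=\max_{0\le\rho\le1}\Big\{\rho(\ln2-r)-\ln\sum_u\Big[\sum_aP_r(a,u)^{1/(1+\rho)}\Big]^{1+\rho}\Big\}. \tag{3}$$

The main results are the following two theorems.

**Theorem 1.** *If $p_1<1/2$ and $0\le R<R_-(p,p_1)$, then*
$$F(R,p,p_1)\ \ge\sup_{R/R_-<\gamma<1}\Big\{\gamma E_{\rm low}(R/\gamma)+\min\Big[(1-\gamma)E_2,\ \frac\gamma2\,G(R/\gamma)\Big]\Big\}\ >\ E_{\rm low}(R). \tag{4}$$
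*In particular, for $R\le R_{\min}$ this holds for every $p_1<1/2$.*

The region $R<R_-$ strictly contains the region $p_1<p_0(R,p)$ of [1] (see § 6). A claim that all $p_1<1/2$ suffice for some rates appeared in a preliminary version of [1] and was withdrawn in [1, Remark 4].

**Theorem 2.** *If $p_1>0$, then $R_+(p,p_1)<R_{\rm crit}$ and*
$$F(R,p,p_1)=E(R,p)=R_0-R,\qquad R_+(p,p_1)\le R\le R_{\rm crit}. \tag{5}$$
*This remains true if the receiver also sees the output of the feedback channel.*

Thus noiseless feedback helps at all rates just below $R_{\rm crit}$, while any positive noise destroys the whole gain on an interval. We know of no earlier result of this kind for $0<p_1<1/2$.

For $p_1=1/2$ the rate $R_+$ is the rate $R_2=R_2(p)$ used in [1]. In that case (5) is the known straight-line segment of $E(R,p)$, due to Barg and McGregor [9] for $p\ge0.046$ and to Burnashev [10] for all $p$. Our proof does not use that result.

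For $R_2\le R<R_{\rm crit}$ define the critical noise level
$$p_{\rm crit}(R,p)=\inf\{p_1:\ F(R,p,p_1)=E(R,p)\}.$$

**Corollary 1.** *If $R_2<R<R_{\rm crit}$, then $0<p_{\rm crit}(R,p)<1/2$. For fixed $p$,*
$$p_{\rm crit}(R,p)=\frac{R_{\rm crit}-R}{(1-2\omega)\eta}\,[1+o(1)],\qquad R\uparrow R_{\rm crit}. \tag{6}$$
*For fixed $0<x<1$,*
$$\lim_{p\to1/2}p_{\rm crit}(xR_{\rm crit},p)=\frac{1-\sqrt x}2 . \tag{7}$$

For $0<R<R_2$ the function $E(R,p)$ might exceed $E_{\rm low}(R)$. Nevertheless, at low rates it is improved by arbitrarily noisy feedback. Put
$$b_1=\frac{\sqrt s+\sqrt{1-s}}{\sqrt2},\qquad \vartheta=\frac{\ln b_1}{\ln B},\qquad G_0=\ln\frac2{1+b_1}.$$
If $p_1<1/2$, then $B<b_1<1$, so $0<\vartheta<1$.

**Theorem 3.** *Let $0<p_1<1/2$. Then $F(R,p,p_1)>E(R,p)$ for $0\le R<\min\{\vartheta R_0,R_{\rm crit}\}$. Moreover,*
$$\frac{E_2G_0}{4E_2+2G_0}\le F(0,p,p_1)-E(0,p)\le\frac14\ln\frac1{4s(1-s)} . \tag{8}$$

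As $p_1\to1/2$, the two bounds in (8) behave as $(1-2s)^2/64$ and $(1-2s)^2/4$. So the zero-rate gain has exact order $(1-2p_1)^2$.

**Example.** Let $p=p_1=0.01$, so that $R_{\rm crit}\approx0.3876$. The condition of [1] forces $R<0.114$. Theorem 1 applies for all $R<R_-\approx0.3715$, and by Theorem 2 feedback gives nothing for $R\ge0.378$.

*Remark 1.* The interval $R_-\le R<R_+$ is left open. We have
$$R_-=\ln2-h(t)+r_{GV},\qquad r_{GV}=h(t)-t\,h\Big(\frac{\delta}{2t}\Big)-(1-t)\,h\Big(\frac{\delta}{2(1-t)}\Big)\ge0 \tag{9}$$
(see § 6). Here $r_{GV}$ is the Gilbert–Varshamov rate of codes with relative weight $t$ and relative distance $\delta$. The term $h(\tau)$ in (2) is the linear programming bound [12] for the same codes. So our gap comes from the classical gap between these two bounds. Whenever the first of them is tight, (5) holds for all $R_-<R\le R_{\rm crit}$ (Remark 3). The distance bounds of [12] were recently improved [13], but we have not carried those improvements over to $R_+$.

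*Remark 2.* Theorem 1 enlarges the region of improvement. The size of the gain in (4) is not optimized, and for small $p_1$ the expressions in [1, 2] can be larger. We do not use the bound of [1]. Its proof discards the probability of a wrong guess at the transmitter by letting the expurgation parameter tend to infinity. We could not justify that step, since every feedback block has probability at least $p_1^n$.

In § 2 the arguments are described informally. Theorem 1 is proved in § 3, Theorem 2 and Corollary 1 in § 4, and Theorem 3 in § 5. Two lemmas and some calculations are deferred to § 6.

## § 2. Informal description of the arguments

**Idea of the lower bound.** We keep the method with one switching moment from [1, 2]. After phase I the transmitter guesses which message competes with the true one, and on phase II it separates these two by opposite words. As in [3], the receiver uses maximum likelihood decoding.

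The guess need not be very reliable. It is enough that it fails on an exponentially small fraction of the error events of phase I, because phase II can be made correspondingly short. The transmitter also knows that a dangerous competitor is a near neighbor of its own codeword. For $R\le R_{\min}$ there are subexponentially many such neighbors, so arbitrarily weak feedback identifies the right one. Identification remains possible up to the rate $R_-$.

**Idea of the upper bound.** Show the feedback block to the receiver. Once this block is fixed, any strategy becomes an ordinary code. The codewords at distance $tn$ from the feedback block form a constant weight code, used on a binary asymmetric channel without feedback. If $R\ge R_{\rm LP}$, this code is so large that its union bound cannot be better than that of a random code.

**Observation.** A large union bound need not mean a large error probability, since pairwise error events may overlap. This is the main difficulty in [9, 10]. We prove a dichotomy. If the overlap is small, the union bound is tight. If it is large, an entropy inequality reduces the problem to one coordinate and shows that the error probability is at least as large as at the critical rate. Either case suffices.

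## § 3. Transmission method. Proof of Theorem 1

Let $W,W_1$ be the transition probabilities of the forward and feedback channels. Functions of letters are extended to blocks as products. Put
$$K(0,0)=1-s,\qquad K(0,1)=s,\qquad K(1,0)=K(1,1)=B/2 .$$
With $|a|$ denoting Hamming weight, we have
$$\sum_y\sqrt{W(y|x)W(y|x')}\,W_1(v|y)=K(x\oplus x',x\oplus v),\qquad \sum_uK(a,u)=B^{|a|}. \tag{10}$$

**Transmission.** On phase I, of length $m$, message $i$ is sent by a word $x_i$ of a code with distances $d_{ij}$. Having received the feedback block $v$, the transmitter forms $u=x_i\oplus v$. It chooses the index $j=g(i,u)\ne i$ that maximizes $K(x_i\oplus x_j,u)$. On phase II it sends $n-m$ zeros if $i<j$, and $n-m$ ones otherwise.

**Decoding.** The receiver chooses the most probable message given all $n$ outputs.

**Lemma 1.** *For any code, the error probability of this method is at most $B^{n-m}S_1+2\sqrt{S_1S_2}$, where*
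$$S_1=\frac1M\sum_i\sum_{j\ne i}B^{d_{ij}},\qquad S_2=\frac1M\sum_i\sum_u\ \sum_{j\ne i,\,g(i,u)}K(x_i\oplus x_j,u).$$

*Proof.* Let $y,y'$ be the outputs of the two phases. Given message $i$ and the block $y$, let $V_i(y'|y)$ be the law of $y'$, and let $\alpha_{ij}(y)$ be the probability that the guess is not $j$. Apart from a component of mass $\alpha_{ij}(y)$, the law $V_i$ is produced by the word that $i$ uses against $j$. The word that $j$ uses against $i$ is opposite to it. By subadditivity of the square root and the Cauchy–Schwarz inequality,
$$\sum_{y'}\sqrt{V_i(y'|y)V_j(y'|y)}\le B^{n-m}+\sqrt{\alpha_{ij}(y)}+\sqrt{\alpha_{ji}(y)} .$$
Hence the union bound for the error probability is at most
$$\frac1M\sum_{i\ne j}\sum_y\sqrt{W(y|x_i)W(y|x_j)}\,\Big[B^{n-m}+2\sqrt{\alpha_{ij}(y)}\Big].$$
By (10), replacing the bracket by $1$ gives $S_1$, and replacing it by $\alpha_{ij}(y)$ gives $S_2$. Apply the Cauchy–Schwarz inequality once more. ▲

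*Proof of Theorem 1.* By continuity it suffices to prove the first inequality in (4) for $R>0$. Let $m=\lfloor\gamma n\rfloor$ and $r=R/\gamma$. Round $M$ up to a power of two and choose a uniformly random linear encoder. The words of any two distinct nonzero messages are then independent and uniform. By linearity, $S_1$ and $S_2$ may be computed for the zero message alone.

With probability tending to one, all nonzero messages have words of weight at least $m\delta_{GV}(r)-\sqrt m$. For letters we have
$$K(a,u)=\frac{z^aP_r(a,u)}{1-\delta_r},\qquad z=\frac{B(1-\delta_r)}{\delta_r}\le1,$$
and $z=1$ if $\delta_r=\delta$. Also $E_{\rm low}(r)=\ln2-r-h(\delta_r)-\delta_r\ln B$. Therefore, for a code with the stated weights and for $j\neq0$,
$$K(x_j,u)\le e^{-mE_{\rm low}(r)+o(m)}\,\frac{2^m}M\,P_r(x_j,u).$$
The rule $g$ minimizes $S_2$, so in bounding $S_2$ we may use the rule that maximizes $P_r(x_j,u)$ instead. Thus $S_l\le e^{-mE_{\rm low}(r)+o(m)}S_l'$ for $l=1,2$ and any $0\le\rho\le1$, where
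$$S_1'=\frac{2^m}M\sum_u\sum_{j\ne0}P_r(x_j,u),\qquad S_2'=\frac{2^m}M\sum_u\sum_{j\ne0}P_r(x_j,u)^{\frac1{1+\rho}}\Big[\sum_{k\ne0,j}P_r(x_k,u)^{\frac1{1+\rho}}\Big]^\rho .$$
Clearly $\mathbf ES_1'\le1$. As in Gallager's bound [8], pairwise independence and Jensen's inequality give, for the best $\rho$,
$$\mathbf ES_2'\le(M2^{-m})^\rho\sum_u\Big[\sum_aP_r(a,u)^{\frac1{1+\rho}}\Big]^{1+\rho}=e^{-mG(r)+O(1)} .$$
By Markov's inequality some code satisfies the weight condition together with $S_l'\le4\mathbf ES_l'$, $l=1,2$. Lemma 1 now gives the first inequality in (4).

The derivative at $\rho=0$ of the expression in (3) is $\ln2-r-h(\delta_r)+I_r$, where $I_r$ is the mutual information of $P_r$. Since $s<1/2$, we have $I_r>0$. The derivative equals $I_r$ for $r\le R_{\min}$ and $R_--r$ for $r\ge R_{\min}$. So the continuous function $G$ is positive on $[0,R_-)$.

By convexity, $\gamma E_{\rm low}(R/\gamma)\ge E_{\rm low}(R)-(1-\gamma)E_2/2$. For $\gamma$ close to $1$ the minimum in (4) equals $(1-\gamma)E_2$. The expression in braces is then at least $E_{\rm low}(R)+(1-\gamma)E_2/2$. ▲

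## § 4. Upper bound for the exponent. Proof of Theorem 2

In this section $0<p_1\le1/2$, and $c$ denotes positive constants depending only on $p,p_1$.

The sum $u$ of a forward noise bit and a feedback noise bit equals $1$ with probability $s$. Let $P(\cdot|u)$ be the conditional law of the feedback noise bit:
$$P(1|0)=\frac{pp_1}{1-s},\qquad P(1|1)=\frac{qp_1}s .$$
We regard $P$ as an auxiliary channel without feedback. Its entries are positive, and
$$b=\sum_y\sqrt{P(y|0)P(y|1)}=\sqrt{\frac{pq}{s(1-s)}}<1 .$$

A *list* is a sequence of binary words of length $n$, with repetitions allowed. It is decoded over $P$ by maximum likelihood, ties going to the smaller index. Let $\epsilon(N,w)$ be the infimum of the maximal error probability over lists of at least $N$ words of weight $w$.

**Lemma 2.** *For any transmission method and any $w$, even if the receiver sees the feedback block,*
$$P_{\rm e}\ge\frac14\binom nws^w(1-s)^{n-w}\,\epsilon(N,w),\qquad N=\frac M4\binom nw2^{-n}.$$

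*Proof.* Let $x_i(v)$ be the input block for message $i$ and feedback block $v$. Put $u_i(v)=x_i(v)\oplus v$, which is the sum of the two noise blocks. By causality, $v\mapsto u_i(v)$ is a bijection of $\{0,1\}^n$, as in the volume bound of [6]. Hence there are exactly $M\binom nw$ pairs $(i,v)$ with $|u_i(v)|=w$. Each has probability $s^w(1-s)^{n-w}/M$. For a given $v$, let $\mathcal L_v$ be the list of the corresponding words $u_i(v)$.

Knowing the output and $v$ is the same as knowing $v$ and the feedback noise block. Given $(i,v)$, that block has law $P(\cdot|u_i(v))$. So, given $v$ and the event $|u_i(v)|=w$, the receiver has to decode the equiprobable words of $\mathcal L_v$ over $P$.

The lists with fewer than $2N$ words contain at most half of all the pairs. For any other list the average error probability is at least $\epsilon(N,w)/2$. Indeed, at least half of its words have error probability at most twice the average, and deleting the other words does not increase these probabilities. ▲

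For a list $u_1,\dots,u_N$ with distances $d_{ij}$ put $Z=\sum_{i\ne j}b^{d_{ij}}$. Then $Z/N$ is its union bound.

**Lemma 3.** *For lists of $N\ge e^{nh(\tau)-o(n)}$ words of weight $\lfloor tn\rfloor$,*
$$Z/N\ge N\,b^{\delta n}e^{-nr_{GV}-o(n)} .$$

This is proved in § 6 by the polynomial method of [12]. The next lemma is the dichotomy described in § 2. Put $\Delta=D(\omega\|p)-D(t\|s)$.

**Lemma 4.** *Uniformly over lists of $N\ge2$ words of weight $\lfloor tn\rfloor$, the maximal error probability $\epsilon$ satisfies*
$$\epsilon\ge e^{-o(n)}\min\{Z/N,\ e^{-n\Delta}\}.$$
*For $p_1=1/2$, when $P$ is ${\rm BSC}(p)$, this holds with no condition on the weights.*

Its proof uses an inequality for one coordinate, also proved in § 6.

**Lemma 5.** *There is $\lambda=\lambda(p,p_1)$, with $\lambda(p,1/2)=0$, such that the following holds. Let $a_0,a_1\ge0$, not both zero, and let the bits $(U,Y)$ have a law proportional to $a_u\sqrt{P(y|u)}\sum_{u'}a_{u'}\sqrt{P(y|u')}$. Then*
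$$-H(Y|U)-\mathbf E\ln P(Y|U)\le\Delta+\lambda(\mathbf EU-t). \tag{11}$$

*Proof of Lemma 4.* Put $\varphi_i(y)=\sqrt{P(y|u_i)}$, and let $(I,J,Y)$ have the distribution
$$\mu(i,j,y)=\varphi_i(y)\varphi_j(y)/Z,\qquad i\ne j .$$
Given $I=i$ and $J=j$, the coordinates of $Y$ are independent. They have the same law at all positions where $u_i$ and $u_j$ differ. Since the weights are equal, there are as many positions of type $(0,1)$ as of type $(1,0)$. Therefore $\ln(\varphi_i(Y)/\varphi_j(Y))$ has mean zero and variance at most $cn$. (For $p_1=1/2$ each term has mean zero, whatever the weights.) By Chebyshev's inequality,
$$\mu\big\{|\ln(\varphi_i(Y)/\varphi_j(Y))|>n^{3/4}\ \big|\ I=i,J=j\big\}\le c_0n^{-1/2} \tag{12}$$
with $c_0=c_0(p,p_1)$. Let $\hat\imath(y)$ be the decision of the decoder and put $\alpha=\mu\{I=\hat\imath(Y)\}$.

**Case 1:** $\alpha\ge2c_0n^{-1/2}$. Outside the event in (12) we have $\varphi_i\varphi_j\le e^{n^{3/4}}\varphi_j^2$. Hence
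$$c_0n^{-1/2}\le\frac{e^{n^{3/4}}}Z\sum_y\sum_{j\ne\hat\imath(y)}P(y|u_j)\le\frac{e^{n^{3/4}}N\epsilon}Z,$$
which gives $\epsilon\ge e^{-o(n)}Z/N$.

**Case 2:** $\alpha<2c_0n^{-1/2}$. Consider
$$\mathcal D=-H(Y|I)-\mathbf E\ln P(Y|u_I),$$
the divergence of $\mu(i,y)$ from $\mu(i)P(y|u_i)$. The event $I\ne\hat\imath(Y)$ has probability $1-\alpha$ under the first law and at most $\epsilon$ under the second. By data processing,
$$(1-\alpha)\ln(1/\epsilon)\le\mathcal D+\ln2 .$$
It remains to show that $\mathcal D\le n\Delta+o(n)$.

First, no single word dominates at a typical output. Put $\beta(y)=\max_i\varphi_i(y)/\sum_i\varphi_i(y)$. Then
$$\mu\{I=\hat\imath(y)\mid Y=y\}\ge\frac{\beta(y)(1-\beta(y))}{1-\beta(y)^2}\ge\frac{\beta(y)}2,\qquad\text{so}\qquad \mathbf E\beta(Y)\le2\alpha . \tag{13}$$

Let $Y^{(k)}$ be $Y$ with its $k$th coordinate removed, and let $u_{ik}$ be the $k$th letter of $u_i$. For a law $\nu$ of $(I,J,Y_k)$ put
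$$\Psi_k(\nu)=-H_\nu(Y_k|I)-\mathbf E_\nu\big[\ln P(Y_k|u_{Ik})+\lambda(u_{Ik}-t)\big].$$
The chain rule gives $H(Y|I)\ge\sum_kH(Y_k|I,Y^{(k)})$. This is Han's inequality [14]; conditioning on all other outputs is also familiar from the area theorem [15]. Since $\lambda\sum_k(u_{Ik}-t)=O(1)$, we get
$$\mathcal D\le\sum_{k=1}^n\mathbf E\,\Psi_k\big(\mu(\cdot\,|Y^{(k)})\big)+O(1). \tag{14}$$

Fix $k$ and a value of $Y^{(k)}$, and let $\nu=\mu(\cdot\,|Y^{(k)})$. Let $\tilde\nu$ be the law of $(I,J,Y_k)$ proportional to $\varphi_i(y)\varphi_j(y)$ with $i=j$ allowed. Then $\nu$ is $\tilde\nu$ conditioned on $I\ne J$.

Under $\tilde\nu$ the conditional law of $Y_k$ given $I$ depends only on $u_{Ik}$. The pair $(u_{Ik},Y_k)$ has the form required in Lemma 5, with
$$a_u=\sum_{i:\,u_{ik}=u}\ \prod_{l\ne k}\sqrt{P(y_l|u_{il})}.$$
Thus $\Psi_k(\tilde\nu)\le\Delta$.

Put $\theta=\tilde\nu\{I=J\}$. Conditioning on the indicator of $I=J$ gives
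$$H_{\tilde\nu}(Y_k|I)\le H_\nu(Y_k|I)+\theta\ln2+h(\theta).$$
The remaining terms of $\Psi_k(\nu)$ and $\Psi_k(\tilde\nu)$ differ by at most $c\theta$. Therefore
$$\Psi_k(\nu)\le\Delta+c\theta+h(\theta).$$

Finally, $\theta$ is at most the larger of the values $\beta(y)$ for $y_k=0$ and $y_k=1$. Changing one coordinate changes $\beta$ by a bounded factor. So (13) gives $\mathbf E\theta\le c\alpha=O(n^{-1/2})$, uniformly in $k$. By concavity of $h$ and (14), $\mathcal D\le n\Delta+o(n)$. ▲

*Proof of Theorem 2.* As $p_1\to0$ we have $t=\omega+(1-2\omega)p_1$ and $\tau=O(p_1^2)$. Since $h'(\omega)=\eta$,
$$\ln2-h(t)=R_{\rm crit}-(1-2\omega)\eta\,p_1+O(p_1^2),\qquad h(\tau)=O\big(p_1^2\ln(1/p_1)\big). \tag{15}$$
Hence $R_+<R_{\rm crit}$ for every $p_1>0$, and the minimum in (2) is attained at some $\sigma>0$. By monotonicity of $F$ in $p_1$, it suffices to treat $R_{\rm LP}(p,p_1)\le R\le R_{\rm crit}$.

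Take $w=\lfloor tn\rfloor$ in Lemma 2. Then $n^{-1}\ln N\to R-\ln2+h(t)\ge h(\tau)$. Lemmas 2–4 and (9) give
$$F(R,p,p_1)\le D(t\|s)+\max\{R_--R-\delta\ln b,\ \Delta\}.$$
We have the identities (see § 6)
$$D(t\|s)-\delta\ln b=R_0-R_-,\qquad D(\omega\|p)=R_0-R_{\rm crit}. \tag{16}$$
Therefore $F\le\max\{R_0-R,R_0-R_{\rm crit}\}=R_0-R$. The random coding bound gives $F\ge E\ge R_0-R$. ▲

*Remark 3.* Suppose that all codes of weight $\lfloor tn\rfloor$ and minimal distance greater than $\delta n$ have at most $A=e^{nr_{GV}+o(n)}$ words. By Turán's theorem a list then has at least $N(N/A-1)$ ordered pairs at distance at most $\delta n$. This gives the conclusion of Lemma 3 whenever $N\ge2A$, and hence (5) for all $R_-<R\le R_{\rm crit}$. We do not assume this hypothesis elsewhere. For some small weights the Gilbert–Varshamov bound is known not to be tight [16].

*Proof of Corollary 1.* For $R_2\le R<R_{\rm crit}$ we have $E=E_{\rm low}$. By Theorem 1 and (9), $F>E$ if $R<\ln2-h(t)$. By Theorem 2, $F=E$ if $R\ge\ln2-h(t)+h(\tau)$. Together with (15) this proves $p_{\rm crit}>0$ and (6). Since $R_+\to R_2$ as $p_1\to1/2$, we get $p_{\rm crit}<1/2$ for $R>R_2$.

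Now let $p=(1-\varepsilon)/2$, $\varepsilon\to0$. Uniformly in $p_1$,
$$\ln2-h(t)=(1-2p_1)^2\varepsilon^2/8+O(\varepsilon^4),\qquad h(\tau)=O\big(\varepsilon^4\ln(1/\varepsilon)\big).$$
In particular $R_{\rm crit}\sim\varepsilon^2/8$ and $R_2=o(\varepsilon^2)$. In the limit, both conditions above compare $x$ with $(1-2p_1)^2$, which proves (7). ▲

## § 5. How much does very noisy feedback help?

*Proof of Theorem 3.* We start with (8). Taking $\rho=1$ in (3) gives $G(0)\ge G_0$. The lower bound follows from (4) with $\gamma=2E_2/(2E_2+G_0)$.

For the upper bound take any $R>0$ and $w=\lfloor n/2\rfloor$ in Lemma 2. Then $N\to\infty$, and by the Plotkin bound each list of at least $N$ words has two words with $d_{ij}\le n/2+o(n)$. The estimate (12) uses only that the two weights are equal. It gives
$$\sum_y\min\{P(y|u_i),P(y|u_j)\}\ge b^{d_{ij}}e^{-o(n)}.$$
Therefore
$$F(R,p,p_1)\le D(1/2\,\|\,s)-\frac12\ln b=E(0,p)+\frac14\ln\frac1{4s(1-s)} .$$

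Now let $0<R<\min\{\vartheta R_0,R_{\rm crit}\}$ and write $E=E(R,p)$. Since $R_0-R\le E\le E_2/2$ and $R<R_0\le E_2/2$, we have
$$E>D(\omega\|p),\qquad \vartheta E>(1-\vartheta)R,\qquad (1-\xi)E_2-R>E \tag{17}$$
for some $\xi>0$.

Take codes without feedback that attain $E$ along a sequence of lengths. Keep the better half of the words and apply Lemma 4 for ${\rm BSC}(p)$. By the first inequality in (17), the union bound is at most $e^{-nE+o(n)}$. After keeping the better half once more,
$$\sum_{j\ne i}B^{d_{ij}}\le e^{-nE+o(n)}\qquad\text{for every }i.$$

Delete $l=\lfloor\varepsilon n\rfloor$ randomly chosen coordinates. Use the resulting code, with distances $d'_{ij}$, in the method of § 3 with a phase II of length $l$. The lost factor $4$ in the number of messages is made up by shortening phase II by $O(1)$ symbols, which does not affect exponents.

If $d_{ij}\le(1-\xi)n$, then Maclaurin's inequality for symmetric means gives
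$$\mathbf EB^{l+d'_{ij}}\le B^{d_{ij}}(1-\xi+\xi B)^l.$$
The other pairs contribute at most $MB^{(1-\xi)n}$ to $B^lS_1$. By the third inequality in (17), for any $\varepsilon>0$ the coordinates can be chosen so that $B^lS_1$ has exponent greater than $E$.

To estimate $S_2$, put $Z'=\max_i\sum_{j\ne i}B^{d'_{ij}}$, so that $S_1\le Z'\le B^{-l}e^{-nE+o(n)}$. Bound each term of $S_2$ by its geometric mean with the term of the guessed index, and use
$$\sum_u\sqrt{K(a,u)K(a',u)}=B^{(|a|+|a'|)/2}\,b_1^{|a\oplus a'|}.$$
The inequality of arithmetic and geometric means, and then Hölder's inequality with $b_1=B^\vartheta$, give
$$S_2\le\frac1M\sum_{i,j,k\ \rm distinct}B^{(d'_{ij}+d'_{ik})/2}\,b_1^{d'_{jk}}\le S_1\max_j\sum_{k\ne j}b_1^{d'_{jk}}\le S_1M^{1-\vartheta}(Z')^{\vartheta}.$$
So $\sqrt{S_1S_2}$ has exponent at least $E+\frac12[\vartheta E-(1-\vartheta)R]-O(\varepsilon)$. For small $\varepsilon$ this exceeds $E$, by (17). Lemma 1 now gives $F>E$. ▲

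*Remark 4.* Fix $0<p_1<1/2$ and let $p\to1/2$. Then $\vartheta\to(1-2p_1)^2/4$ and $R_2=o(R_0)$. So for $p$ close to $1/2$ the three theorems give $F>E$ for all $R<R_-$ and $F=E$ for $R\ge R_+$. Both rates equal $(1-2p_1)^2R_{\rm crit}[1+o(1)]$.

## § 6. Auxiliary formulas and results

**Formulas (9) and (16).** Consider a pair of bits taking the values $00,11,01,10$ with probabilities
$$(1-\delta)(1-s),\quad(1-\delta)s,\quad\delta/2,\quad\delta/2 .$$
Each bit has mean $t$, and their mutual information is $r_{GV}$. The entropy of the pair can be written in three ways:
$$2h(t)-r_{GV}=h(\delta)+(1-\delta)h(s)+\delta\ln2=\ln(1+B)+h(t)+D(t\|s)-\delta\ln b .$$
For the last one use $1-\delta=1/(1+B)$ and $\delta/2=(1-\delta)b\sqrt{s(1-s)}$. These equalities give (9) and the first identity in (16). The second identity is the case $p_1=0$ of the first.

**Proof of Lemma 3.** Let $w=\lfloor tn\rfloor$. We use the following standard facts about the Johnson scheme [11, 12]. There are Hahn polynomials $Q_l$ of degree $l$, $0\le l\le w$, with $Q_l(0)=1$ and these properties.

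1) They are orthogonal for the weights $\pi_j=\binom wj\binom{n-w}j/\binom nw$, and $\sum_j\pi_jQ_l(j)^2=1/m_l$, where $m_l=\binom nl-\binom n{l-1}$.

2) On $\{0,\dots,w\}$, each product $Q_lQ_{l'}$ is a nonnegative combination of these polynomials. Any nonnegative combination $f$ satisfies Delsarte's inequality
$$\sum_{i,i'}f(d_{ii'}/2)\ge N^2f_0,\qquad f_0=\sum_j\pi_jf(j).$$

3) With $\Gamma_j=(w-j)(n-w-j)$,
$$\Gamma_jQ_l(j+1)+j^2Q_l(j-1)=\big[\Gamma_j+j^2-l(n+1-l)\big]Q_l(j). \tag{18}$$

The function $\Lambda(x)=\big(\sqrt{(t-x)(1-t-x)}-x\big)^2$ strictly decreases on $[0,t(1-t)]$. The point $\delta/2=\omega(1-\omega)$ lies inside this interval, and
$$\Lambda(\delta/2)=\tau(1-\tau),\qquad \delta/2=b\sqrt{(t-\delta/2)(1-t-\delta/2)}. \tag{19}$$
In particular $0<\tau<t$. Fix a small $\varepsilon>0$ and choose $\tau'<\tau$ with $\tau'(1-\tau')>\Lambda(\delta/2+\varepsilon)$. Put $k=\lfloor\tau'n\rfloor$ and $j_0=\lfloor\delta n/2\rfloor$, and let $n$ be large.

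*Step 1.* We show that
$$Q_l(j+1)\ge bQ_l(j)>0,\qquad l\le k,\quad 0\le j\le j_0. \tag{20}$$
The expression $(1-b)\Gamma_j-(1/b-1)j^2$ decreases in $j$. By (19) it equals $n^2\tau(1-\tau)+O(n)$ at $j_0$. So it exceeds $l(n+1-l)$ for all $j\le j_0$ and $l\le k$. If $j=0$, or if (20) holds for $j-1$, then (18) gives
$$\Gamma_jQ_l(j+1)\ge\big[\Gamma_j+j^2-l(n+1-l)-j^2/b\big]Q_l(j)\ge b\,\Gamma_jQ_l(j).$$
This proves (20) by induction.

*Step 2.* The least zero $a$ of $Q_{k+1}$ is at most $(\delta/2+2\varepsilon)n$. Suppose not. Then the ratios $\varrho_j=Q_{k+1}(j+1)/Q_{k+1}(j)$ are positive for $j\le(\delta/2+2\varepsilon)n-1$, and by (18) they are bounded uniformly in $n$. If also $j\ge(\delta/2+\varepsilon)n$, the choice of $\tau'$ gives, with $c>0$ independent of $n$,
$$\Gamma_j\varrho_j+\frac{j^2}{\varrho_{j-1}}\le2j\sqrt{\Gamma_j}-cn^2\le\Gamma_j\varrho_{j-1}+\frac{j^2}{\varrho_{j-1}}-cn^2 .$$
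Thus $\varrho_j\le\varrho_{j-1}-c$ for about $\varepsilon n$ consecutive values of $j$, which is impossible.

*Step 3.* Put
$$L(j)=\sum_{l\le k}m_lQ_l(a)Q_l(j),\qquad f(j)=(a+1-j)L(j)^2 .$$
By interlacing of zeros, $Q_l(a)>0$ for $l\le k$. The Christoffel–Darboux formula gives $(a-j)L(j)=aL(0)Q_{k+1}(j)$. So $f=L^2+aL(0)Q_{k+1}L$ satisfies Delsarte's inequality, with
$$f_0=\sum_j\pi_jL(j)^2=\sum_{l\le k}m_lQ_l(a)^2 .$$
By the Cauchy–Schwarz inequality, $f(0)\le(a+1)\binom nkf_0$. This is at most $Nf_0/2$, because $\tau'<\tau$. Removing the diagonal terms, we get
$$\sum_{i\ne i'}f(d_{ii'}/2)\ge N^2f_0/2. \tag{21}$$

For $j\ge a+1$ we have $f(j)\le0$. For $j_0\le j\le(\delta/2+2\varepsilon)n+1$ we have $L(j)^2\le f_0/\pi_j\le f_0e^{nr_{GV}+O(\varepsilon n)}$. For $j<j_0$, (20) gives $0<L(j)\le b^{j-j_0}L(j_0)$. In all cases,
$$f(j)\le f_0\,b^{2j-\delta n}e^{nr_{GV}+O(\varepsilon n)} .$$
Substitute this in (21) and let $\varepsilon\to0$. ▲

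**Proof of Lemma 5.** Put
$$\kappa=\sqrt{p/q}=e^{-\eta},\quad A_0=q_1+p_1\kappa^2,\quad A_1=p_1+q_1\kappa^2,\quad S=1+\kappa^2,\quad T=\kappa S+2A_0A_1 .$$
By continuity we may assume $a_0,a_1>0$. With $a=(a_1/a_0)\sqrt{(1-s)/s}$, the law $\mu_a$ of $(U,Y)$ is proportional to the following table. Denote its total by $\Sigma(a)$.

| | $y=0$ | $y=1$ | row sum |
|---|---|---|---|
| $u=0$ | $q_1(1+\kappa a)$ | $p_1\kappa(\kappa+a)$ | $A_0+\kappa a$ |
| $u=1$ | $q_1\kappa a(1+\kappa a)$ | $p_1a(\kappa+a)$ | $a(A_1a+\kappa)$ |

For $a=1$, the bit $Y$ has mean $p_1$, and $U$ is obtained from it through ${\rm BSC}(\omega)$. Then $\mathbf EU=t$, and by the chain rule for divergence the left side of (11) equals $\Delta$.

In general, the left side of (11) equals
$$\mathbf E\ln\frac{\mu_a(Y|U)}{\mu_1(Y|U)}+\mathbf E\ln\frac{\mu_1(Y|U)}{P(Y|U)} . \tag{22}$$
The second term is $\eta\,\mu_a\{U\ne Y\}$ plus an affine function of $\mathbf EU$. The two entries of the table with $u\ne y$ have the sum
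$$q_1\kappa^2a^2+\kappa a+p_1\kappa^2=\frac{p_1\kappa^2+c_*}{A_0}(A_0+\kappa a)+\frac{q_1\kappa^2+c_*}{A_1}\,a(A_1a+\kappa)-c_*(a-1)^2,$$
where $c_*=p_1q_1\kappa(1-\kappa^2)S/T$. This is checked by comparing coefficients. Hence the second term of (22) equals
$$\Delta+\lambda(\mathbf EU-t)-\eta c_*(a-1)^2/\Sigma(a)$$
for some $\lambda$ independent of $a$. The constant $\Delta$ is identified by setting $a=1$.

The first term of (22) equals $[\Phi_0(a)+a^2\Phi_1(1/a)]/\Sigma(a)$. Here
$$\Phi_0(a)=(A_0+\kappa a)\,D\big(\mu_a(\cdot|0)\,\|\,\mu_1(\cdot|0)\big),$$
and $\Phi_1$ is the same function with $p_1$ and $q_1$ exchanged. We have $\Phi_u(1)=\Phi_u'(1)=0$, and differentiation gives
$$\Phi_u''(x)=\frac{p_1q_1\kappa(1-\kappa^2)^2}{(\kappa+x)(1+\kappa x)(A_u+\kappa x)} .$$
This function decreases in $x$, so Taylor's formula gives
$$\Phi_u(a)=(a-1)^2\int_0^1x\,\Phi_u''\big(x+(1-x)a\big)\,dx\le(a-1)^2\int_0^1x\,\Phi_u''(x)\,dx .$$
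It therefore suffices to show that $\int_0^1x(\Phi_0''+\Phi_1'')\,dx\le\eta c_*$. After the substitution $e^{-\zeta}=(\kappa+x)/(1+\kappa x)$ this becomes
$$\frac1\eta\int_0^\eta\psi\,d\zeta\le S,\qquad \psi=T\Big[\frac x{A_0+\kappa x}+\frac x{A_1+\kappa x}\Big]=\frac{2x(S+2\kappa x)}{1+(2\kappa Sx+2\kappa^2x^2-\kappa S)/T}. \tag{23}$$
The function $\psi$ depends on $p_1$ only through $T$, and it is convex in $1/T$. Also $T$ is monotone in $p_1\in[0,1/2]$. So it is enough to check (23) at the two endpoints.

For $p_1=0$ we have $T=\kappa(1+\kappa)^2$ and
$$\psi=(1+\kappa)^2\Big[1-\frac{2\kappa\sinh\zeta}{1-\kappa^2}\Big].$$
Its mean is $(1+\kappa)^2-(1-\kappa^2)/\eta=S+2\kappa(1-\eta^{-1}\sinh\eta)\le S$.

For $p_1=1/2$ we have $T=S(1+\kappa)^2/2$ and
$$\psi=\frac{2S(1+\kappa)}{1-\kappa}\Big[\frac S{\kappa+e^\zeta}-\kappa\Big].$$
This is convex in $\zeta\ge0$. It equals $2S$ at $\zeta=0$ and $0$ at $\zeta=\eta$, so its mean is at most $S$.

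This proves (11). For $p_1=1/2$, symmetry shows that (11) also holds with $-\lambda$, and hence with $\lambda=0$. ▲

**Comparison with the region of [1].** In [1], $p_0\le t_0$ is defined by $D(t_0\|p_0)=2R$, where
$$t_0=\frac{3[E_{\rm low}(R,p,2)-E_{\rm low}(R)]}{2\eta}.$$
Here $E_{\rm low}(R,p,2)$ is an achievable exponent for decoding with list size two. The maximum of $t_0$ is about $0.1322$ [1]. The bound $R<0.114$ in the Example follows from $D(0.1322\,\|\,0.01)\approx0.227$.

For $R\le R_{\min}$, Theorem 1 covers all $p_1<1/2$. For $R_{\min}<R<R_{\rm crit}$, write $\delta_{GV}(R)=\omega*\sigma$ with $0<\sigma<\omega$. By (9), Theorem 1 covers all $p_1<\sigma$. The sphere-packing bound for list decoding gives
$$E_{\rm low}(R,p,2)-E_{\rm low}(R)\le D(\omega*\sigma\|p)-R_0+R=2D(\omega*\sigma\|\omega)\le\frac{\sigma^2(1-2\omega)^2}{\omega(1-\omega)} .$$
Since $\eta\ge2(1-2\omega)$, we get $p_0\le t_0\le3\sigma^2/(4\omega)<3\sigma/4$. So at every rate below $R_{\rm crit}$, Theorem 1 admits a strictly larger range of $p_1$.
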